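# A sharp Berry–Esseen inequality from the roots of a probability generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Kolmogorov distance between a finitely supported law and the normal law by a weighted count of the zeros of its generating function. The bound assumes no zero-free region, does not involve the degree, and has the optimal leading constant $2/(3\sqrt{2\pi})$. It contains both the disc theorem and the sector theorem of Michelen and Sahasrabudhe, and it determines the asymptotically exact worst-case error in each. We also obtain a necessary and sufficient condition for asymptotic normality when the zeros have subexponential density, and the sharp exponent in a variance bound left open by the same authors.

## 1. Introduction

Throughout, $X$ is a non-constant real random variable taking finitely many values, with mean $\mu$ and standard deviation $\sigma$. Put
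$$M_X(w)=\mathbb E e^{wX},\qquad d(X)=\sup_x\Big|\mathbb P\Big(\frac{X-\mu}{\sigma}\le x\Big)-\Phi(x)\Big|,$$
where $\Phi$ is the standard normal distribution function.

If $X\in\{0,\dots,n\}$, a *root* means a nonzero root $\zeta$ of $\mathbb E z^X$, and $\log\zeta$ is its principal logarithm. The zeros of $M_X$ are then the points of $\log\zeta+2\pi i\mathbb Z$. Roots and zeros are counted with multiplicity. The letter $C$ denotes absolute constants.

### 1.1 Previous results

Let $X\in\{0,\dots,n\}$. Lebowitz, Pittel, Ruelle and Speer [4] proved asymptotic normality when the roots avoid a fixed neighbourhood of $1$ and $\sigma/n^{1/3}\to\infty$. The main theorem of Michelen and Sahasrabudhe [1] requires only $\sigma>n^{\varepsilon}$ and $|\zeta-1|>\sigma^{-(1-\varepsilon)}$.

The same authors later proved the following bounds [2, Theorems 1.2 and 1.4]:
$$d(X)\le 2^{3261}\,\frac{\log n}{\delta\sigma}\qquad\text{if all roots satisfy }|\zeta-1|\ge\delta,\ 0<\delta<1,\tag{A}$$
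$$d(X)\le 2^{3257}\,\frac{1}{\delta\sigma}\qquad\text{if all roots satisfy }|\arg\zeta|\ge\delta.\tag{B}$$

Eremenko and Fryntov [5] gave a short proof of (B) and extended it to a class of entire characteristic functions. Dinh, Ghosh, Tran and Tran [6] extended (A) to variables with exponential moments. For $X\in\{0,\dots,n\}$, their bound replaces $\log n$ by $\log(2+n\delta)$. The constants in [5, 6] are unspecified. When the roots all lie on the negative axis, or all on the unit circle, Rednoß and Thäle [7] obtained (B) with constant $531$.

### 1.2 New results

Define
$$V(w)=-\frac1{4\sinh^2(w/2)},\qquad \omega(w)=(1+|w|)\,|V(w)|+|V(w)|^{3/2}.$$
Since $|V(x+iy)|=1/(2\cosh x-2\cos y)$, we have, up to absolute constants,
$$\omega(w)\asymp\big(|w|^{-3}+|w|\big)e^{-|w|}\qquad(|\operatorname{Im}w|\le\pi).\tag{1}$$
For $L>0$ define the finite sum
$$W_L=\sum_{M_X(w)=0,\ |\operatorname{Im}w|<\pi/L}\omega(Lw),$$
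and let $c_*=\dfrac{2}{3\sqrt{2\pi}}=0.2659\ldots$

**Theorem 1.** *For every $X$ and every $L>0$, with $\varepsilon=L/\sigma$,*
$$d(X)\le 3.4\,\varepsilon+14\,\varepsilon^3W_L,\tag{2}$$
$$d(X)\le c_*\,\varepsilon+C\varepsilon^2+C\varepsilon^3W_L.\tag{3}$$
*The constant $c_*$ cannot be decreased.*

There is no hypothesis on the zeros. A zero with $|w|\le1/L$ costs about $(\sigma|w|)^{-3}$, like a summand in a Lyapunov ratio. More distant zeros are discounted exponentially, and zeros outside the strip cost nothing.

**Corollary 2.** *Let $X\in\{0,\dots,n\}$ and $0<r\le\pi$. Let $N$ be the number of roots with $|\arg\zeta|<r$. Then*
$$d(X)\le\frac{48+8\log^+\!\big(N/(r\sigma)^2\big)}{r\sigma}+C\sum_{|\log\zeta|<r}\frac1{(\sigma|\log\zeta|)^3}.\tag{4}$$
*If $N=0$, then*
$$d(X)\le\frac{11}{r\sigma}\qquad\text{and}\qquad d(X)\le\frac{\sqrt{2\pi}}{3\,r\sigma}+\frac{C}{(r\sigma)^2},\tag{5}$$
*and the constant $\sqrt{2\pi}/3$ is optimal.*

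Under the hypothesis of (A), take $r=\log(1+\delta)$. The sum in (4) is then empty. So (4) contains both (A) and (B), and it replaces the degree by $N/(r\sigma)^2$.

For $0<\delta\le1$, let $\Delta(n,\sigma,\delta)$ be the supremum of $d(X)$ over all $X\in\{0,\dots,n\}$ with standard deviation $\sigma$ and no root in $|z-1|<\delta$. The next theorem is the exact form of (A).

**Theorem 3.** *Put $r=\log(1+\delta)$ and $Q=n/(r\sigma^2)$. Along any sequence of triples $(n,\sigma,\delta)$ with $Q\to\infty$ and $\log Q=o(r\sigma)$,*
$$\Delta(n,\sigma,\delta)\sim\frac{2}{3\sqrt{2\pi}}\cdot\frac{\log Q}{\sigma\log(1+\delta)}.$$

Now let $(X_n)$ be any sequence of non-constant, finitely supported variables with standard deviations $\sigma_n$. Let $\rho_n$ be the least modulus of a zero of $M_{X_n}$, and put
$$S_n(c)=\sum_{M_{X_n}(w)=0,\ |\operatorname{Im}w|<\pi/(c\sigma_n)}e^{-c\sigma_n|w|}.$$

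**Theorem 4.** *Suppose that $\sup_nS_n(c)<\infty$ for every $c>0$. Then $d(X_n)\to0$ if and only if $\sigma_n\rho_n\to\infty$.*

*In particular, $d(X_n)\to0$ whenever $S_n(c)\to0$ for every $c>0$. For no $c_0>0$ is it enough to assume this only for $c\ge c_0$.*

For polynomials of arbitrary degree with $\sigma_n\to\infty$, a central limit theorem therefore holds as soon as
$$\sum_\zeta e^{-c\sigma_n|\log\zeta|}\to0\qquad\text{for every }c>0.$$
This one condition covers the main theorem of [1], its Theorem 4 (where $\sum|\zeta|^{-k}\to0$), and the limit theorem given by (A).

Finally, under the hypotheses below, Michelen and Sahasrabudhe [3] proved $\sigma^2\ge cR^{-2\pi/\delta}n$. They gave examples with $\sigma^2\asymp\delta^{-1}R^{-\pi/\delta}n$ and posed the problem of closing the gap.

**Theorem 5.** *Let $X\in\{0,\dots,n\}$ with $\mathbb P(X=0)\mathbb P(X=n)>0$. Suppose that all roots satisfy $|\arg\zeta|\ge\delta$ and $R^{-1}\le|\zeta|\le R$, where $0<\delta\le\pi$ and $R>1$. With $L=\pi/\delta$,*
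$$\sigma^2\ge\frac{nL\tanh(\log R)}{4\sinh(L\log R)}\ge\frac n4R^{-\pi/\delta}.$$

This is the sharp exponent. For $R\ge2$ the first bound is at least $0.3\,(\pi/\delta)R^{-\pi/\delta}n$, which matches those examples up to an absolute constant.

**Method and credit.** Harper [8] wrote a real-rooted generating function as a product of Bernoulli generating functions, and [1, 4] treat complex roots as formal independent summands. We keep only the zeros in a strip as formal summands. The rest of $M_X$ turns out to be exactly a continuous product of genuine Bernoulli factors, whose exponents are nonnegative up to an explicit error.

The positivity comes from reflection and the maximum principle. This idea was used in zero-free regions in [2, Section 4] and [5, Lemma 1]. Here a Blaschke product allows zeros to be present. The extremal examples are dilated binomial laws, as in [3]. Unlike [5, 6], we treat only finitely supported laws.

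Beyond textbook analysis, we use two published results: Vaaler's inequality (Section 4) and Obrechkoff's inequality (Section 5).

## 2. A Bernoulli factorisation

If $\beta$ is the largest value of $X$, then for some $\eta>0$, uniformly in $\operatorname{Im}w$ as $\operatorname{Re}w\to+\infty$,
$$M_X(w)=\mathbb P(X=\beta)e^{\beta w}\big(1+O(e^{-\eta|\operatorname{Re}w|})\big),\qquad \frac{M_X'}{M_X}(w)=\beta+O(e^{-\eta|\operatorname{Re}w|}).\tag{6}$$
The same holds as $\operatorname{Re}w\to-\infty$, with $\beta$ the smallest value. Hence each horizontal strip contains finitely many zeros. The zeros are non-real and come in conjugate pairs.

Call $L$ *generic* if $M_X$ has no zero with $|\operatorname{Im}w|=\pi/L$. As $L'\downarrow L$, the number $L'$ is eventually generic and $W_{L'}\to W_L$. So it suffices to prove (2) and (3) for generic $L$. Replacing $X$ by $(X-\mu)/L$, we assume the following in Sections 2–4.

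> **Normalisation.** $\mathbb EX=0$, $L=1$, and $M=M_X$ has no zero on $|\operatorname{Im}w|=\pi$. We write $W=W_1$.

Let $\mathcal Z$ be the multiset of zeros in $|\operatorname{Im}w|<\pi$. Let $\mathcal Z_+$ consist of those in $\Sigma=\{0<\operatorname{Im}w<\pi\}$. Set
$$B(w)=\prod_{u\in\mathcal Z_+}\frac{e^w-e^u}{e^w-e^{\bar u}},\qquad H=M/B.$$
Then $|B|\le1$ on $\overline\Sigma$, $|B|=1$ on $\partial\Sigma$, and $|B|\to1$ at both ends of $\Sigma$. The function $H$ is holomorphic and zero-free on $\overline\Sigma$.

**Lemma 6.** *For $w\in\overline\Sigma$, we have $|M(w-2\pi i)|\le|H(w)|$, with equality when $\operatorname{Im}w=\pi$.*

*Proof.* Let $\Theta(w)=M(w-2\pi i)/H(w)$. For real $x$, we have $|M(x-2\pi i)|\le M(x)$, so $|\Theta(x)|\le1$. Also $M(x-i\pi)=\overline{M(x+i\pi)}$, so $|\Theta(x+i\pi)|=1$. By (6), $|\Theta|\to1$ at both ends of $\Sigma$. Apply the maximum principle. ∎

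For $w=x+iy\in\Sigma$ and $s\in\mathbb R$, let
$$P(w,s)=\frac1\pi\operatorname{Im}\frac{e^w}{e^w+e^s}=\frac{\sin y}{2\pi(\cosh(x-s)+\cos y)}.$$
Suppose $h$ is bounded and continuous on $\overline\Sigma$, harmonic in $\Sigma$, and zero on $\mathbb R$. Poisson's formula for the upper half-plane, in the variable $e^w$, gives
$$h(w)=\int_{\mathbb R}P(w,s)\,h(s+i\pi)\,ds.\tag{7}$$

For $p\in\mathbb C$, define the centred Bernoulli factor
$$b_p(w)=(1-p+pe^w)e^{-pw}.$$
If $0<p<1$, it has a holomorphic logarithm on $|\operatorname{Im}w|<\pi$ that vanishes at $0$. For $u\in\mathcal Z$ and $s\in\mathbb R$, put
$$p(u)=\frac1{1-e^u},\qquad p_s=\frac1{1+e^s},\qquad v_s=p_s(1-p_s)=\frac1{2+2\cosh s}.$$
Note that $p(u)(1-p(u))=V(u)$. Finally, let
$$\nu(s)=\frac1\pi\operatorname{Im}\frac{M'}{M}(s+i\pi),$$
with positive and negative parts $\nu_+$ and $\nu_-$. The function $\nu$ is continuous, and it decays exponentially by (6).

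**Proposition 7.** *For $|\operatorname{Im}w|<\pi$,*
$$M(w)=\prod_{u\in\mathcal Z}b_{p(u)}(w)\cdot\exp\int_{\mathbb R}\log b_{p_s}(w)\,\nu(s)\,ds.\tag{8}$$
*Moreover,*
$$\nu_-(s)\le\sum_{u\in\mathcal Z_+}P(u,s),\tag{9}$$
$$\int v_s\nu_+(s)\,ds\ge\sigma^2-W,\qquad\int v_s|\nu(s)|\,ds\le\sigma^2+\sum_{u\in\mathcal Z}(1+|u|)|V(u)|.\tag{10}$$

*Proof.* The function
$$G(w)=\frac{M'}{M}(w)-\sum_{u\in\mathcal Z}\frac{e^w}{e^w-e^u}$$
is holomorphic and bounded on $|\operatorname{Im}w|\le\pi$. The sum is real when $e^w$ is real. Hence $\operatorname{Im}G=0$ on $\mathbb R$, and $\operatorname{Im}G(s+i\pi)=\pi\nu(s)$. By (7), $G$ has the same imaginary part in $\Sigma$ as the integral in (11) below. So, for a real constant $c$ and all $|\operatorname{Im}w|<\pi$,
$$\frac{M'}M(w)=c+\sum_{u\in\mathcal Z}\frac{e^w}{e^w-e^u}+\int\frac{e^w}{e^w+e^s}\,\nu(s)\,ds.\tag{11}$$
The logarithmic derivatives of the two sides of (8) therefore differ by a constant. At $w=0$, both sides have value $1$ and derivative $0$. This proves (8).

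By Lemma 6, on the line $y=\operatorname{Im}w=\pi$ we have $0\le\partial_y\log|\Theta|=-\operatorname{Im}(\Theta'/\Theta)$. At $w=s+i\pi$,
$$\operatorname{Im}\frac{\Theta'}{\Theta}=-2\pi\nu(s)+\operatorname{Im}\sum_{u\in\mathcal Z_+}\Big(\frac{e^s}{e^s+e^u}-\frac{e^s}{e^s+e^{\bar u}}\Big)=-2\pi\Big(\nu(s)+\sum_{u\in\mathcal Z_+}P(u,s)\Big).$$
This proves (9).

Next consider $wV(w)+\frac12\coth(w/2)$. Its singularity at $0$ is removable, and it is bounded on $\overline\Sigma$. It is real on $\mathbb R$ and has imaginary part $\pi v_s$ at $s+i\pi$. Since $\operatorname{Im}\coth(w/2)<0$ in $\Sigma$, formula (7) gives
$$\int v_sP(u,s)\,ds\le\frac{|u|\,|V(u)|}{\pi}\qquad(u\in\Sigma).\tag{12}$$
By (9), it follows that $2\int v_s\nu_-\,ds\le\pi^{-1}\sum_{u\in\mathcal Z}|u||V(u)|$. Differentiating the logarithm of (8) twice at $0$ gives
$$\sigma^2=\sum_{u\in\mathcal Z}V(u)+\int v_s\nu(s)\,ds.\tag{13}$$
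Now (10) follows from $\nu_+\ge\nu$ and $|\nu|=\nu+2\nu_-$. ∎

## 3. The characteristic function

Write $\phi(t)=M(it)$ and $\gamma(t)=e^{-\sigma^2t^2/2}$.

**Lemma 8.** *For $|t|\le1$,*
$$\Big|\frac{\phi(t)}{\gamma(t)}-1\Big|\le e^{\Lambda(t)}-1,\qquad\text{where }\ \Lambda(t)=\frac{\sigma^2|t|^3}{6}\Big(1+\frac{t^2}2\Big)+W|t|^3.$$

*Proof.* We estimate each factor of (8). Write $v=p(1-p)$.

First let $0<p<1$. Then
$$(\log b_p)'''(w)=\frac{ve^w(1-p-pe^w)}{(1-p+pe^w)^3},\qquad|1-p+pe^{it}|^2=1-4v\sin^2\frac t2\ge\cos^2\frac t2.$$
For $|t|\le1$ we have $\sec^3(t/2)\le1+t^2/2$, because the left side is even, has nonnegative Taylor coefficients, and is less than $3/2$ at $t=1$. Taylor's theorem gives
$$\Big|\log b_p(it)+\frac{vt^2}2\Big|\le\frac{v|t|^3}6\Big(1+\frac{t^2}2\Big)\le\frac{v|t|^3}4.\tag{14}$$

Now let $p\in\mathbb C$. Put $F(t)=b_p(it)e^{vt^2/2}$ and $a=|v|/2+|v|^{3/2}$. We claim that
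$$|F(t)-1|\le e^{a|t|^3}-1\qquad(t\in\mathbb R).\tag{15}$$
Since $b_p(w)=b_{1-p}(-w)$, we may assume $|p|\le|1-p|$, so that $|p|\le|v|^{1/2}$. Differentiating,
$$F'(t)=v\,e^{-ipt+vt^2/2}\big[i(e^{it}-1-it)+pt(e^{it}-1)\big].$$
Put $\xi=|v|^{1/2}|t|$. Then $\xi+\xi^2/2\le1+\xi^3\le1+a|t|^3$, so
$$|F'(t)|\le at^2e^{\xi+\xi^2/2}\le3at^2e^{a|t|^3}.$$
Integration proves (15).

If $|F_j-1|\le e^{a_j}-1$ for each $j$, then $|\prod F_j-1|\le e^{\sum a_j}-1$. Also $|e^z-1|\le e^{|z|}-1$. By (8) and (13)–(15), the required inequality therefore holds with exponent
$$|t|^3\sum_{u\in\mathcal Z}\Big(\frac{|V(u)|}2+|V(u)|^{3/2}\Big)+\frac{|t|^3}6\Big(1+\frac{t^2}2\Big)\int v_s|\nu(s)|\,ds.$$
By (10), this is at most $\Lambda(t)$. ∎

The sharp constant requires control of $\phi$ almost up to frequency $2\pi$, which lies outside the strip. Lemma 6 supplies this control.

**Lemma 9.** *There is an absolute constant $C_1>0$ such that, for $0\le t\le\pi$,*
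$$\max\{|\phi(t)|,\,|\phi(2\pi-t)|\}\le\exp\big(-\sigma^2t^2/5+C_1Wt\big).$$

*Proof.* By continuity, assume $0<t<\pi$. By Lemma 6 and $|B|\le1$, both quantities on the left are at most $|H(it)|$. Put
$$g_t(s)=\log\frac{1+e^s}{|e^{it}+e^s|}=-\frac12\log\Big(1-4v_s\sin^2\frac t2\Big)\ge2v_s\sin^2\frac t2\ge\frac{v_st^2}5.$$
By (8) and (9),
$$\log|H(it)|\le-\int g_t\,\nu_+\,ds+\sum_{u\in\mathcal Z_+}D(u),$$
where
$$D(u)=2\log\left|\frac{e^{it}-e^{\bar u}}{1-e^{\bar u}}\right|+\int g_t(s)P(u,s)\,ds.$$
By (10), $\int g_t\nu_+\,ds\ge(\sigma^2-W)t^2/5$. So it suffices to show that $D(u)\le Ct\,\omega(u)$.

With $p=p(\bar u)$, we have $\max(|p|,|1-p|)\ge1/2$, and hence
$$|1-p+pe^{it}|\le1+t\min(|p|,|1-p|)\le1+2t|V(u)|.$$
Thus the first term of $D(u)$ is at most $4t|V(u)|$. There are three cases.

*Case 1: $t\le\pi/2$.* Here $g_t(s)\le v_st^2$, and (12) gives the claim.

*Case 2: $t>\pi/2$ and $|\operatorname{Re}u|>1$.* We have $g_t(s)\le\log\coth(|s|/2)$. For $|s|\ge1/2$ this is at most $Cv_s$, so (12) applies. On $|s|\le1/2$ it is integrable, and there
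$$P(u,s)\le\frac1{2\pi(\cosh(|\operatorname{Re}u|-\frac12)-1)}\le C|V(u)|.$$
So $D(u)\le C\omega(u)$.

*Case 3: $t>\pi/2$ and $|\operatorname{Re}u|\le1$.* The function
$$z\mapsto\log\frac{\sqrt2\,|z+i|}{|z-e^{-it}|}$$
is bounded and harmonic on the closed upper half-plane. For real $z$ we have $\sqrt2|z+i|\ge1+|z|$. So this function is nonnegative on $\mathbb R$, and it is at least $g_t(s)$ at $z=-e^s$. By Poisson's formula, its value at $z=e^u$ is at least $\int g_t(s)P(u,s)\,ds$. For this $z$,
$$D(u)\le\log\frac{\sqrt2\,|z+i|\,|z-e^{-it}|}{|1-z|^2}\le\frac{\sqrt2(1+|z|)^2}{|z|}\,|V(u)|\le C|V(u)|.\qquad∎$$

## 4. Proof of the inequalities in Theorem 1

Let $J(s)=\pi s(1-|s|)\cot\pi s+|s|$ for $0<|s|<1$, with $J(0)=1$ and $J(s)=0$ for $|s|\ge1$. From this formula, on $[-1,1]$,
$$0\le J\le1,\qquad1-J(s)\le Cs^2,\qquad J(s)\le C(1-|s|).\tag{16}$$
Vaaler [9, Lemma 5 and Theorem 6] proved that, for real $y$,
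$$\Big|\operatorname{sgn}y-\int_{-1}^1J(s)\frac{\sin2\pi sy}{\pi s}\,ds\Big|\le\int_{-1}^1(1-|s|)e^{2\pi isy}\,ds.$$
This remains true with the convention $\operatorname{sgn}0=1$.

Let $Y$ be an integrable random variable with characteristic function $\psi$, and let $T>0$. Substituting $y=T(x-Y)/2\pi$ and taking expectations gives a form of Prawitz's inequality [10]:
$$\Big|\mathbb P(Y\le x)-\frac12-\frac1{2\pi}\int_{-T}^TJ\Big(\frac tT\Big)\frac{\operatorname{Im}(e^{itx}\overline{\psi(t)})}{t}\,dt\Big|\le\frac1{2T}\int_{-T}^T\Big(1-\frac{|t|}T\Big)|\psi(t)|\,dt.\tag{17}$$

**Proof of (2).** Let $A=\sigma^2/4+W$ and $T=\sigma^2/(4A)\le1$. For $|t|\le T$ we have $\Lambda(t)\le A|t|^3\le\sigma^2t^2/4$. By Lemma 8,
$$|\phi(t)|\le e^{-\sigma^2t^2/4},\qquad|\phi(t)-\gamma(t)|\le A|t|^3e^{-\sigma^2t^2/4}.$$
Apply (17) to $X$ and to $N(0,\sigma^2)$, and subtract:
$$d(X)\le\frac1{2\pi}\int_{-T}^T\frac{|\phi-\gamma|}{|t|}\,dt+\frac1{2T}\int_{-T}^T(|\phi|+\gamma)\,dt\le\Big(\frac2{\sqrt\pi}+4\sqrt\pi+2\sqrt{2\pi}\Big)\frac A{\sigma^3}.$$
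The constant is less than $13.3$. Since $\varepsilon=1/\sigma$, this proves (2).

**Proof of (3).** Let $\eta_0=\min\{1/12,\,1/(10C_1)\}$. If $\sigma<1$, then (3) is trivial. If $W>\eta_0\sigma^2$, it follows from (2). So assume $\sigma\ge1$ and $W\le\eta_0\sigma^2$, and set
$$\theta=10C_1W/\sigma^2\le1,\qquad T=2\pi-\theta.$$
Comparing (17) with $\Phi(x/\sigma)=\frac12+\frac1{2\pi}\int_{\mathbb R}\gamma(t)\frac{\sin tx}{t}\,dt$, we get
$$d(X)\le\frac1{2\pi}\int_{\mathbb R}\frac{|J(t/T)\phi-\gamma|}{|t|}\,dt+\frac1{2T}\int_{-T}^T\Big(1-\frac{|t|}T\Big)|\phi|\,dt.\tag{18}$$

For $\theta\le t\le\pi$, the bound in Lemma 9 is at most $e^{-\sigma^2t^2/10}$. Therefore
$$\int_1^T\Big(1-\frac tT\Big)|\phi(t)|\,dt\le\pi e^{-\sigma^2/10}+\frac1T\int_\theta^\pi t\,e^{-\sigma^2t^2/10}\,dt\le\frac C{\sigma^2}.$$
By (16), the range $|t|\ge1$ contributes at most $C\sigma^{-2}$ to (18).

For $|t|\le1$ we have $\Lambda(t)\le\sigma^2|t|^3/3$. Lemma 8 and the inequality $e^\Lambda-1\le\Lambda+\Lambda^2e^\Lambda$ give
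$$|\phi-\gamma|\le\frac{\sigma^2|t|^3}6\gamma+\big(\sigma^2|t|^5+W|t|^3+\sigma^4t^6\big)e^{-\sigma^2t^2/6}.$$
Also $|J(t/T)\phi-\gamma|\le|\phi-\gamma|+Ct^2\gamma$ by (16). So the range $|t|\le1$ contributes at most
$$\frac1{6\sqrt{2\pi}\,\sigma}+\frac C{\sigma^2}+\frac{CW}{\sigma^3}$$
to the first term of (18). Its contribution to the second term is at most
$$\Big(\frac1{4\pi}+C\theta\Big)\Big(\frac{\sqrt{2\pi}}\sigma+\frac C{\sigma^2}\Big)\le\frac1{2\sqrt{2\pi}\,\sigma}+\frac C{\sigma^2}+\frac{CW}{\sigma^3}.$$
Since $\frac16+\frac12=\frac23$, this proves (3). ∎

## 5. Sharpness and consequences

From now on we drop the normalisation.

### 5.1 Optimality of $c_*$

The following case of the lattice Edgeworth expansion is classical. We include the proof because we need uniformity in $p$.

**Lemma 10.** *If $Z\sim\operatorname{Bin}(m,p)$ has variance $\tau^2\ge1$, then*
$$d(Z)\ge\frac{2-p}{3\sqrt{2\pi}\,\tau}-\frac C{\tau^2}.$$

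*Proof.* The characteristic function $\psi(t)=b_p(it)^m$ of $Z-mp$ satisfies $|\psi(t)|\le e^{-\tau^2t^2/5}$ on $[-\pi,\pi]$. For $|t|\le1$, (14) and one further term of Taylor's formula give, uniformly in $p$,
$$\psi(t)=e^{-\tau^2t^2/2}\Big(1-\frac{i(1-2p)\tau^2t^3}6\Big)+O\big((\tau^2t^4+\tau^4t^6)e^{-\tau^2t^2/4}\big).$$
Let $j=\lfloor mp\rfloor$ and $a=j+\frac12-mp\in(-\frac12,\frac12]$. For $h\in\mathbb Z+\frac12$, the Dirichlet kernel gives $\int_{-\pi}^\pi\frac{\sin ht}{2\sin(t/2)}\,dt=\pi\operatorname{sgn}h$. Taking $h=j+\frac12-Z$ and averaging,
$$\mathbb P(Z\le j)=\frac12+\frac1{2\pi}\int_{-\pi}^\pi\frac{\operatorname{Im}(e^{iat}\overline{\psi(t)})}{2\sin(t/2)}\,dt=\frac12+\frac{a+(1-2p)/6}{\sqrt{2\pi}\,\tau}+O(\tau^{-2}).$$
Now subtract $\Phi\big(\frac{j-mp}\tau\big)=\frac12+\frac{a-1/2}{\sqrt{2\pi}\,\tau}+O(\tau^{-3})$. ∎

For a binomial law, $W_1=0$. Letting $p\to0$ and $\tau\to\infty$ shows that $c_*$ is optimal. This completes the proof of Theorem 1.

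### 5.2 Proof of Corollary 2

Suppose $|w|\ge6$ and $|\operatorname{Im}w|\le\pi$. Then $|\operatorname{Re}w|\ge|w|-1$, so $1/|V(w)|\ge e^{|w|-1}-2\ge e^{|w|}/3$. Hence $\omega(w)\le3(2+|w|)e^{-|w|}\le4|w|e^{-|w|}$, and so
$$\omega(w)\le4\lambda e^{-\lambda}\qquad(|w|\ge\lambda\ge6,\ |\operatorname{Im}w|\le\pi).\tag{19}$$

Put $\kappa=N/(r\sigma)^2$, $\lambda=12+2\log^+\kappa$ and $L=\lambda/r$. Since $\pi/L<r$, the sum $W_L$ runs over the principal logarithms of at most $N$ roots. By (19) and $\kappa\le e^{\lambda/2-6}$, the roots with $|\log\zeta|\ge r$ contribute to $14\varepsilon^2W_L$ at most
$$56\,\kappa\lambda^3e^{-\lambda}\le56\,e^{-6}\lambda^3e^{-\lambda/2}\le56\cdot12^3e^{-12}<0.6.$$
By (1), each remaining root contributes at most $C(\sigma|\log\zeta|)^{-3}$ to $\varepsilon^3W_L$. Since $4\varepsilon=4\lambda/(r\sigma)$, inequality (2) gives (4).

If $N=0$, take $L=\pi/r$. Then $W_L=0$, and (2) and (3) give (5). For optimality, take $X=kZ$ with $k$ a positive integer and $Z$ as in Lemma 10. Then $N=0$ for $r=\pi/k$, and $r\sigma=\pi\tau$. Let $p\to0$ and $\tau\to\infty$. ∎

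### 5.3 Proof of Theorem 3

We use Obrechkoff's inequality [11]: a polynomial of degree at most $n$ with nonnegative coefficients has at most $2\alpha n/\pi$ nonzero roots with $|\arg\zeta|<\alpha$.

*Upper bound.* Since $|e^w-1|\le e^{|w|}-1$, every root satisfies $|\log\zeta|\ge r$. Take $\lambda=\log Q+3\log\log Q$ and $L=\lambda/r$. Then $\varepsilon\sim\log Q/(r\sigma)\to0$. By Obrechkoff's inequality, $W_L$ has at most $2n/L$ terms. By (19),
$$\varepsilon^2W_L\le\frac{L^2}{\sigma^2}\cdot\frac{2n}L\cdot4\lambda e^{-\lambda}=8Q\lambda^2e^{-\lambda}\to0.$$
So (3) gives $\Delta\le(c_*+o(1))\log Q/(r\sigma)$.

*Lower bound.* Let $k=\lfloor(\log Q)/r\rfloor$ and $m=\lfloor n/k\rfloor$. Then $kr\sim\log Q$ and $n/k\ge Q(r\sigma)^2/\log Q\to\infty$. Hence
$$\frac{\sigma^2}{k^2m}\sim\frac1{Q\log Q}.$$
So we can eventually choose $p\sim1/(Q\log Q)$ with $k^2mp(1-p)=\sigma^2$.

Let $X=kZ$ with $Z\sim\operatorname{Bin}(m,p)$. Then $X\in\{0,\dots,n\}$, and $X$ has standard deviation $\sigma$. Its roots have modulus
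$$\Big(\frac{1-p}p\Big)^{1/k}\ge Q^{1/k}\ge e^r=1+\delta.$$
Finally, $p\to0$ and $\tau=\sigma/k\sim r\sigma/\log Q\to\infty$. Lemma 10 gives the matching lower bound. ∎

### 5.4 Proof of Theorem 4

By (1), $\omega(w)\le Ce^{-3|w|/4}$ when $|w|\ge1$ and $|\operatorname{Im}w|\le\pi$.

*Sufficiency.* Suppose $\sigma_n\rho_n\to\infty$. Fix $\varepsilon>0$ and take $L=\varepsilon\sigma_n$. For large $n$,
$$W_L\le Ce^{-\varepsilon\sigma_n\rho_n/4}S_n(\varepsilon/2)\to0.$$
By (2), $\limsup d(X_n)\le3.4\,\varepsilon$. Now let $\varepsilon\to0$.

*Necessity.* Suppose that $d(X_n)\to0$, but $\sigma_n\rho_n\le K$ along a subsequence. Choose a generic $L_n\in[1/\rho_n,2/\rho_n]$, and put $Y_n=(X_n-\mathbb EX_n)/L_n$. Then $Y_n$ has standard deviation at most $K$. All zeros of $M_{Y_n}$ have modulus at least $1$, and one has modulus at most $2$. Since $L_n\ge\sigma_n/K$, the sums $W_{L_n}$ for $X_n$ are at most $CS_n(1/(2K))$, so they are bounded.

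Apply Proposition 7 to $Y_n$. The parameters $p(u)$ are bounded by an absolute constant, because $|u|\ge1$. The identity $b_p'(w)=p(1-p)e^{-pw}(e^w-1)$ gives
$$|b_{p(u)}(\pm3)|\le1+C|V(u)|,\qquad1\le b_{p_s}(\pm3)\le1+Cv_s.$$
By (8) and (10), the values $M_{Y_n}(\pm3)$ are bounded. Hence $M_{Y_n}$ is uniformly bounded on $|\operatorname{Re}w|\le3$.

Along a further subsequence, $\sigma_n/L_n\to b\in[0,K]$, so $Y_n\to N(0,b^2)$ in law. By uniform integrability and Vitali's theorem, $M_{Y_n}(w)\to e^{b^2w^2/2}$ uniformly on $|w|\le2$. This is impossible, since each $M_{Y_n}$ has a zero in that disc.

*The remaining assertions.* If $\sigma_n\rho_n\le K$, then $S_n(1/K)\ge e^{-1}$. So $S_n(c)\to0$ for all $c>0$ implies $\sigma_n\rho_n\to\infty$.

Given $c_0>0$, let $X_n\sim\operatorname{Bin}(n,4/(c_0^2n))$ for large $n$. All zeros of $M_{X_n}$ satisfy $|\operatorname{Im}w|\ge\pi$, and $c_0\sigma_n\to2$. So eventually $S_n(c)=0$ for all $c\ge c_0$. But $X_n$ has a Poisson limit. ∎

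### 5.5 Proof of Theorem 5

Let $\ell=M_X'/M_X$ and $b>\log R$. We use the identity
$$\frac1{1+e^{s-b}}-\frac1{1+e^{s+b}}=\frac{\sinh b}{\cosh b+\cosh s}.\tag{20}$$

First take any $L>\pi/\delta$, and apply Section 2 to $(X-\mu)/L$. Here $\mathcal Z$ is empty. So $\nu\ge0$ by (9), and $\int v_s\nu\,ds=\sigma^2/L^2$ by (13). By (11) and (20),
$$\ell(b)-\ell(-b)=L\int\frac{\sinh Lb}{\cosh Lb+\cosh s}\,\nu(s)\,ds\le\frac{2\sigma^2\sinh Lb}{L}.$$

On the other hand, for real $x$ we have $\ell(x)=\sum_\zeta\operatorname{Re}\frac1{1-\zeta e^{-x}}$, a sum of $n$ terms. The quantity
$$\operatorname{Re}\frac1{1-z}=\frac12+\frac{1-|z|^2}{2|1-z|^2}$$
is at least $1/(1+|z|)$ when $|z|<1$, and at most $1/(1+|z|)$ when $|z|>1$. By (20),
$$\ell(b)-\ell(-b)\ge\sum_\zeta\frac{\sinh b}{\cosh b+\cosh\log|\zeta|}\ge\frac n2\tanh b.$$

Combine the two bounds, and let $L\downarrow\pi/\delta$ and $b\downarrow\log R$. This gives the first inequality. The second follows from $L\tanh b\ge\tanh Lb$ for $L\ge1$, together with $\cosh Lb\le e^{Lb}$. ∎

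## References

1. M. Michelen and J. Sahasrabudhe, *Central limit theorems from the roots of probability generating functions*, Adv. Math. 358 (2019), 106840. arXiv:1804.07696.
2. M. Michelen and J. Sahasrabudhe, *Central limit theorems and the geometry of polynomials*, J. Eur. Math. Soc. 28 (2026). arXiv:1908.09020.
3. M. Michelen and J. Sahasrabudhe, *Anti-concentration of random variables from zero-free regions*, Discrete Analysis 2022:13. arXiv:2102.07699.
4. J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, *Central limit theorems, Lee–Yang zeros, and graph-counting polynomials*, J. Combin. Theory Ser. A 141 (2016), 147–183.
5. A. Eremenko and A. Fryntov, *Stability in the Marcinkiewicz theorem*, arXiv:2106.14078.
6. T.-C. Dinh, S. Ghosh, H.-S. Tran and M.-H. Tran, *Gaussian fluctuations for spin systems and point processes: near-optimal rates via quantitative Marcinkiewicz's theorem*, arXiv:2107.08469.
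7. B. Rednoß and C. Thäle, *Quantification of the fourth moment theorem for cyclotomic generating functions*, arXiv:2401.09418.
8. L. H. Harper, *Stirling behavior is asymptotically normal*, Ann. Math. Statist. 38 (1967), 410–414.
9. J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.
10. H. Prawitz, *Limits for a distribution, if the characteristic function is given in a finite domain*, Skand. Aktuarietidskr. (1972), 138–154.
11. N. Obrechkoff, *Sur un problème de Laguerre*, C. R. Acad. Sci. Paris 177 (1923), 102–104.
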